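\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\No}{\mathbb N_0}
\newcommand{\Ni}{\mathbb N_1}

\begin{document}

\title{Chains of Word Equations in Many Unknowns\\ and the Limits of Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is unknown whether independent systems of word equations in $n\geq4$ unknowns have bounded size. We do not settle this problem, but we show how far Saarela's polynomial method reaches. For every $n$, the size is bounded in terms of $n$ and the number of occurrences per equation of all unknowns except two. Saarela's quadratic bound for solutions of rank $n-1$ also extends to nonerasing solutions of every rank. In the other direction, the linear relaxation underlying the method can express arbitrary polynomial conditions. Already in three unknowns it has arbitrarily large independent systems and an infinite increasing chain.
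\end{abstract}

\section{Introduction}

A system of word equations is independent if removing any equation enlarges its solution set. By the compactness theorem of Albert and Lawrence \cite{AL} and Guba \cite{Gu}, every independent system in $n$ unknowns is finite. Whether its size is bounded by a function of $n$ is a central problem of combinatorics on words; see \cite{KS}. A weaker statement, conjectured by Honkala \cite{Ho}, is that solution sets cannot increase strictly forever.

The case of three unknowns is now largely understood. Saarela \cite{Sa} translated word equations into linear equations over a field of rational functions, and obtained a bound quadratic in the length of the shortest equation. Holub and \v Zemli\v cka \cite{HZ} made the bound linear. Nowotka and Saarela obtained a constant bound by a combinatorial argument \cite{NS}. The maximal size is at most 18 \cite{NS,Sa19}, and at least 4 by a recent example of Hamai \cite{Ha}.

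For more unknowns, there are independent systems of size $\Omega(n^4)$ \cite{KP}, while the upper bounds of \cite{Sa,HZ} concern only solutions of rank $n-1$. The article \cite{Sa} closes by asking for bounds without this restriction. A bound in terms of $n$ and the shortest equation would solve the whole problem, since the equation $x_{n+1}=x_1$ can be added to any independent system in $x_1,\dots,x_n$.

We fall short of solving that problem, and Honkala's conjecture also remains open. We prove upper bounds that depend on other parameters, and we identify an obstruction to removing the dependence.

The upper bounds are as follows. If, apart from two fixed unknowns, each equation contains at most $k$ occurrences of unknowns, then an independent system has at most $(2n)^{3n}k^{2n^2}$ equations (Theorem~\ref{thm:two}). If we fix $d$ equations whose graph is a forest, then the lengths of these equations bound all chains of nonerasing solutions of rank $n-d$ below them (Theorem~\ref{thm:forest}). Both proofs iterate the argument about minimal monomials from \cite{Sa,HZ}.

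The obstruction concerns \emph{formal solutions}, in which the polynomials assigned to the unknowns need not encode words. The coefficients that come from word equations are very special, because the prefixes of a word have totally ordered Parikh vectors. One might hope that this alone forces a bound. We show that it does not. Any finite family of polynomial conditions can be realized by equations in three or more unknowns (Theorem~\ref{thm:universal}). In particular, Theorem~\ref{thm:two} holds for formal solutions, but fails for them if ``two'' is replaced by ``three''.

Section~\ref{sec:basic} introduces the polynomials. Section~\ref{sec:types} studies the length types at which a polynomial matrix loses rank. Section~\ref{sec:ind} contains the upper bounds, and Section~\ref{sec:formal} the constructions.

\section{Basic Theorems}\label{sec:basic}

We write $\No$ and $\Ni$ for the nonnegative and the positive integers. The set of unknowns is $\Xi=\{x_1,\dots,x_n\}$, and $\Sigma\subset\Ni$ is an alphabet containing 1 and 2. The Parikh vector of $w\in\Xi^*$ is $[w]\in\No^n$.

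An \emph{equation} $E:u=v$ has sides $u,v\in\Xi^*$ and length $|E|=|uv|$. It is \emph{balanced} if $[u]=[v]$. A morphism $h:\Xi^*\to\Sigma^*$ \emph{solves} $E$ if $h(u)=h(v)$. The \emph{length type} of $h$ is $(|h(x_1)|,\dots,|h(x_n)|)$. Its \emph{rank} is the least size of a set $A$ of words with $h(\Xi)\subseteq A^*$.

We use the encoding of \cite{Sa}, in the multivariate form of \cite{HZ}. For $w=a_0\cdots a_t\in\Sigma^*$, let $P_w=\sum a_iX^i$, and let $P_h=(P_{h(x_1)},\dots,P_{h(x_n)})$. Put $Y=(Y_1,\dots,Y_n)$ and $Y^\alpha=\prod Y_i^{\alpha_i}$. For $E:u=v$, define
\[
 S_{E,x}=\sum_{px\text{ prefix of }u}Y^{[p]}-\sum_{px\text{ prefix of }v}Y^{[p]},
 \qquad S_E=(S_{E,x_1},\dots,S_{E,x_n}).
\]
For $f\in\Z[Y]$ and $L\in\No^n$, we write $f(L)=f(X^{L_1},\dots,X^{L_n})$. If $h$ has length type $L$, then $P_{h(u)}-P_{h(v)}=S_E(L)\cdot P_h$. Hence
\begin{equation}\label{eq:basic}
 h\text{ solves }E\iff S_E(L)\cdot P_h=0.
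\end{equation}
Telescoping along $u$ and $v$ gives
\begin{equation}\label{eq:tel}
 \sum_{i=1}^n S_{E,x_i}(Y_i-1)=Y^{[u]}-Y^{[v]}.
\end{equation}

A \emph{formal solution} of $E$ is a pair $(L,P)\in\Ni^n\times\Q(X)^n$ such that
\[
 L\cdot[u]=L\cdot[v]\qquad\text{and}\qquad S_E(L)\cdot P=0.
\]
The first condition is the \emph{length condition}. Together the two conditions say that $E$ holds for the matrices
$\left(\begin{smallmatrix}X^{L_i}&P_i\\0&1\end{smallmatrix}\right)$.
A nonerasing morphism $h$ of length type $L$ solves $E$ if and only if $(L,P_h)$ is a formal solution.

A sequence $E_1,\dots,E_m$ is a \emph{chain} if for every $i$ there is a morphism $h_i$ that solves $E_1,\dots,E_{i-1}$ but not $E_i$. The morphisms $h_i$ are \emph{witnesses}. The system is \emph{independent} if $h_i$ can be chosen to solve all equations except $E_i$. \emph{Formal chains} and \emph{formally independent} systems are defined in the same way, with pairs $(L,P)$ as witnesses. Every subsequence of a chain is a chain.

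\begin{lemma}\label{lem:length}
In a chain or a formal chain, there are at most $n$ indices $i$ for which the $i$th witness violates the length condition of $E_i:u_i=v_i$.
\end{lemma}

\begin{proof}
For such an index, the length type of the witness is orthogonal to $[u_j]-[v_j]$ for all $j<i$, but not for $j=i$. The vectors $[u_i]-[v_i]$ at these indices are therefore linearly independent.
\end{proof}

The same reasoning gives a simple general bound, which serves as a point of comparison later.

\begin{theorem}\label{thm:poly}
If all sides have length at most $\ell$, then a chain has at most $n\binom{\ell+n-1}{n}$ equations. For a formal chain, the bound increases by at most $n$.
\end{theorem}

\begin{proof}
A witness defines a $\Q$-linear map $S\mapsto S(L)\cdot P$ on $\Q[Y]^n$. By \eqref{eq:basic}, the vectors $S_{E_i}$ of a chain are linearly independent over $\Q$. Their entries have degree less than $\ell$, which gives the bound. In a formal chain, first remove the indices described in Lemma~\ref{lem:length}.
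\end{proof}

We also need a known property of principal solutions \cite[Theorem 1 and Lemma 2]{HZ}.

\begin{lemma}\label{lem:principal}
Every solution $h$ of a system can be written as $\theta\circ g$, where $g:\Xi^*\to A^*$ solves the system, $\theta:A^*\to\Sigma^*$ is nonerasing, and the vectors
\[
 \lambda_c=(|g(x_1)|_c,\dots,|g(x_n)|_c),\qquad c\in A,
\]
are linearly independent.
\end{lemma}

\section{Sets of Length Types}\label{sec:types}

A subset of $\No^n$ is \emph{monotone} if it is totally ordered by the componentwise order. A polynomial has \emph{width at most $K$} if its exponents are covered by $K$ monotone sets. Every $S_{E,x}$ has width at most 2, however long $E$ is. Width is subadditive. If $f$ has at most $t$ terms and $g$ has width at most $K$, then $fg$ has width at most $tK$.

For a subspace $U$ of $\Q^n$, let $U^+=U\cap\Ni^n$. The next lemma is a version of the argument in \cite[Theorem 5.3]{Sa} that works inside any subspace.

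\begin{lemma}\label{lem:cover}
Let $f$ have width at most $K$, and let $f(L)\ne0$ for some $L\in U^+$. Then the set $\{L\in U^+\mid f(L)=0\}$ is covered by at most $\binom K2$ proper subspaces of $U$.
\end{lemma}

\begin{proof}
Each exponent $\alpha$ of $f$ defines a linear form $L\mapsto L\cdot\alpha$ on $U$. Say that a form \emph{survives} if the coefficients of the exponents defining it have nonzero sum. By assumption, some form survives. From each of the $K$ monotone sets, select the least exponent of $f$ whose form survives, if there is one.

Let $L\in U^+$ and $f(L)=0$. The least value at $L$ of a surviving form is attained by two distinct surviving forms, since otherwise the lowest term of $f(L)$ could not cancel. Because $L$ is positive, $L\cdot\alpha$ increases strictly along each monotone set. Both forms are thus defined by selected exponents. So $L$ lies in the kernel of one of at most $\binom K2$ nonzero differences of forms.
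\end{proof}

Call a subset of $\Ni^n$ \emph{$r$-large} if it is not covered by finitely many subspaces of dimension $r-1$. Thus 1-large means nonempty. If an $r$-large set is a finite union of subsets, then one of them is $r$-large.

\begin{theorem}\label{thm:jump}
Let $v_1,\dots,v_m\in\Z[Y]^s$ be the rows of a matrix all of whose minors have width at most $K\geq1$. Let $\Lambda_i$ be the set of those $L\in\Ni^n$ for which $v_i(L)$ is not in the $\Q(X)$-span of $v_1(L),\dots,v_{i-1}(L)$. If $1\le r\le n$ and every $\Lambda_i$ is $r$-large, then
\[
 m\leq s(sK^2)^{n-r}.
\]
\end{theorem}

\begin{proof}
For a subspace $U$, let $J(U)$ be the set of indices $i$ such that $\Lambda_i\cap U$ is $r$-large. Let $t(e)$ be the maximum of $|J(U)|$ over subspaces of dimension at most $e$. Then $t(r-1)=0$ and $t(n)=m$.

Fix $U$ of dimension at most $e$ with $U^+\neq\varnothing$. Let $\rho_i$ be the maximal rank of $v_1(L),\dots,v_i(L)$ over $L\in U^+$, and let $\rho_0=0$. This sequence is nondecreasing and increases at most $s$ times. At each index $i$ where it increases, choose a $\rho_i\times\rho_i$ minor of the first $i$ rows that is nonzero somewhere on $U^+$. By Lemma~\ref{lem:cover}, the zeros in $U^+$ of the chosen minors are covered by at most $s\binom K2$ proper subspaces of $U$.

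Suppose that $i\in J(U)$ and $\rho_i=\rho_{i-1}$. For every $L\in\Lambda_i\cap U$, the first $i-1$ rows have rank less than $\rho_{i-1}$ at $L$. Hence $\rho_{i-1}>0$, and the chosen minor of this size vanishes at $L$. It follows that $i\in J(U')$ for one of the covering subspaces $U'$. Thus
\[
 t(e)\leq s+s\binom K2\,t(e-1).
\]
Since $1+\binom K2\leq K^2$, induction gives $t(e)\leq s(sK^2)^{e-r}$ for $e\geq r$.
\end{proof}

\section{Independent Systems}\label{sec:ind}

The first bound places no restriction on the witnesses or on the occurrences of $x_1$ and $x_2$.

\begin{theorem}\label{thm:two}
Let $n\geq3$ and $k\geq1$. Let $E_1,\dots,E_m$ be a chain or a formal chain. If each equation contains in total at most $k$ occurrences of $x_3,\dots,x_n$, then
\[
 m\leq(2n)^{3n}k^{2n^2}.
\]
\end{theorem}

\begin{proof}
Consider first a formal chain. After removing at most $n$ equations, we may assume that the $i$th witness $(L,P)$ satisfies the length conditions of $E_1,\dots,E_i$. By \eqref{eq:tel}, the vector $(X^{L_1}-1,\dots,X^{L_n}-1)$ is orthogonal to $S_{E_1}(L),\dots,S_{E_i}(L)$. Its first entry is nonzero, so by subtracting a multiple of it from $P$ we may assume that $P_1=0$. Therefore the rows
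\[
 v_i=(S_{E_i,x_2},\dots,S_{E_i,x_n})
\]
have nonempty sets $\Lambda_i$ in the sense of Theorem~\ref{thm:jump}.

Outside the column of $x_2$, each row has at most $k$ terms in total. A $t\times t$ minor avoiding that column thus has at most $k^t$ terms, and here $t\leq n-2$. Expanding any other $t\times t$ minor along that column shows that its width is at most $2tk^{t-1}$. All minors therefore have width at most $K=2nk^{n-2}$. Including the removed equations, Theorem~\ref{thm:jump} gives
\[
 m\leq n+n(nK^2)^{n-1}\leq(nK^2)^n.
\]

Now consider a chain. Divide the indices into at most $2^n$ classes according to the set of unknowns erased by the witness. Within a class, delete those unknowns from the equations and give them arbitrary nonempty values in the witnesses. This produces a formal chain that still satisfies the assumption on occurrences. Hence
$m\leq(2nK^2)^n\leq(2n)^{3n}k^{2n^2}$.
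\end{proof}

In the second bound, only a few equations are restricted. The \emph{graph} of a system has vertex set $\Xi$ and an edge $\{x,y\}$ for each equation of the form $x\cdots=y\cdots$ with $x\ne y$. The case $d=1$ below gives a quadratic bound of the kind proved in \cite{Sa}.

\begin{theorem}\label{thm:forest}
Let $1\leq d<n$, and let the graph of $F_1,\dots,F_d$ be a forest with $d$ edges. Let $E_1,\dots,E_m$ be a chain whose witnesses are nonerasing, have rank at least $n-d$, and solve $F_1,\dots,F_d$. Then
\[
 m\leq(2|F_1|\cdots|F_d|)^{2d}.
\]
\end{theorem}

\begin{proof}
For $L\in\Ni^n$, setting $X=0$ in the rows $S_{F_j}(L)$ gives the signed incidence matrix of the forest. These $d$ rows are therefore linearly independent.

Let $M_i$ be the matrix with rows $S_{F_1},\dots,S_{F_d},S_{E_i}$, and let $L^{(i)}$ be the length type of the witness $h_i$. By \eqref{eq:basic}, $M_i(L^{(i)})$ has rank $d+1$. Choose a minor $f_i$ of $M_i$ of size $d+1$ with $f_i(L^{(i)})\ne0$. In its expansion, each choice of one term from each of the first $d$ rows, in distinct columns, is multiplied by a single entry of $S_{E_i}$. Hence $f_i$ has width at most $K=2|F_1|\cdots|F_d|$.

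Fix $i$. Apply Lemma~\ref{lem:principal} to $h_i$ and the system $F_1,\dots,F_d,E_1,\dots,E_{i-1}$. The rank assumption gives $|A|\geq n-d$. For $\alpha\in\Ni^A$, put
\[
 L_\alpha=\sum_{c\in A}\alpha_c\lambda_c\in\Ni^n.
\]
One of these vectors is $L^{(i)}$.

Replace every letter $c$ in the images of $g$ by $\alpha_c$ copies of the letter 1. This gives a solution of length type $L_\alpha$. We get another one by using the letter 2 for one particular $c$. The difference of their polynomial vectors has the value $\alpha_c\lambda_c$ at $X=1$. These $|A|$ differences are thus linearly independent over $\Q(X)$, and they are orthogonal to all rows $S_{F_j}(L_\alpha)$ and to $S_{E_j}(L_\alpha)$ for $j<i$. Consequently $|A|=n-d$, and
\[
 f_j(L_\alpha)=0\qquad\text{for all }j<i\text{ and all }\alpha.
\]

Let $V$ be the span of the vectors $\lambda_c$. The vectors $L_\alpha$ are not covered by finitely many proper subspaces of $V$, whereas the zeros of $f_i$ in $V^+$ are, by Lemma~\ref{lem:cover}. The set of length types at which $f_1,\dots,f_{i-1}$ vanish and $f_i$ does not is therefore $(n-d)$-large. Theorem~\ref{thm:jump}, with $s=1$ and $v_i=f_i$, gives $m\leq K^{2d}$.
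\end{proof}

\begin{corollary}
Consider a system in $n\geq3$ unknowns that is independent over the free semigroup and whose graph has at most two components. If $F_1,\dots,F_{n-2}$ are equations of the system forming a forest with $n-2$ edges, then the system has at most
\[
 (2|F_1|\cdots|F_{n-2}|)^{2n-4}+2n-2
\]
equations.
\end{corollary}

\begin{proof}
The other equations have nonerasing witnesses that solve all $F_j$. A morphism of rank one solves every equation whose length condition it satisfies, so at most $n$ witnesses have rank one. Apply Theorem~\ref{thm:forest} to the rest.
\end{proof}

\section{Formal Solutions}\label{sec:formal}

In the preceding proofs, only one factor in each product was allowed to have arbitrarily many terms. We now show what happens with two such factors. Up to a monomial, every polynomial can be written as $fg-h$, where $f$, $g$ and $h$ have width one, and this identity can be realized by equations.

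Let $n\geq3$ and $\mathbf1=(1,\dots,1)$. We use the equations
\[
 C:x_1x_3=x_3x_1\qquad\text{and}\qquad C':x_1x_2=x_2x_1.
\]
For every vector $P$ with $P_1=0$,
\begin{equation}\label{eq:comm}
 S_C\cdot P=(Y_1-1)P_3,\qquad S_{C'}\cdot P=(Y_1-1)P_2.
\end{equation}
For equations $A:u=v$ and $B:u'=v'$ and a word $w\in\Xi^*$, let $AwB$ be the equation $uwu'=vwv'$. If $A$ is balanced, then
\begin{equation}\label{eq:concat}
 S_{AwB}=S_A+Y^{[uw]}S_B.
\end{equation}

\begin{lemma}\label{lem:place}
Let $\gamma_1,\dots,\gamma_t\in\No^n$ satisfy $\gamma_{i+1}\geq\gamma_i+\mathbf1$. Let $C_i\in\{C,C'\}$ and $\epsilon_i\in\{0,1,-1\}$. There is a balanced equation $E$, with sides of length $\mathbf1\cdot\gamma_t+2$, such that
\[
 S_E=\sum_{i=1}^t\epsilon_iY^{\gamma_i}S_{C_i}.
\]
\end{lemma}

\begin{proof}
Interchange the sides of $C_i$ if $\epsilon_i=-1$, and replace its right side by its left side if $\epsilon_i=0$. Concatenate the resulting equations. Before the $i$th one, insert the same word on both sides so that the preceding prefixes have Parikh vector $\gamma_i$. This is possible because the sides of $C$ and $C'$ have Parikh vectors at most $\mathbf1$. Now use \eqref{eq:concat}.
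\end{proof}

\begin{theorem}\label{thm:universal}
Let $N\geq1$ and $\delta\geq0$. There is a polynomial $g\in\Z[Y]$ with the following property. Let $p$ be any sum of at most $N$ monomials with coefficients $\pm1$, repetitions allowed, each of degree at most $\delta$ in every variable. Then there is a balanced equation $E_p$, with sides of length at most $12n(\delta+1)N^3$, such that for every $L\in\Ni^n$,
\[
 \bigl(L,(0,1,g(L),0,\dots,0)\bigr)\text{ is a formal solution of }E_p
 \iff p(L)=0.
\]
\end{theorem}

\begin{proof}
We use the Sidon set $a_i=2Ni^2+i$, where $1\leq i\leq N$. The differences $a_i-a_j$ with $i\ne j$ are pairwise distinct. Indeed, a difference determines $i-j$ modulo $2N$, hence $i-j$ itself, and then $i+j$. Also $a_i\leq3N^3$. Put
\[
 M=7N^3,\qquad T=(Y_1\cdots Y_n)^{\delta+1},\qquad g=\sum_{j=1}^NT^{M-a_j}.
\]

Write $p=\sum_{i=1}^N\epsilon_iY^{\alpha_i}$ with $\epsilon_i\in\{0,1,-1\}$ and $0\leq\alpha_i\leq\delta\mathbf1$. Define
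\[
 f=\sum_{i=1}^N\epsilon_iY^{\alpha_i}T^{a_i},
 \qquad
 h=\sum_{i\ne j}\epsilon_iY^{\alpha_i}T^{M+a_i-a_j}.
\]
The polynomial $h$ consists of the off-diagonal terms of $fg$, so
\[
 fg-h=T^Mp.
\]

The exponents of $T$ displayed in $f$ are at most $3N^3$, and those in $h$ lie between $4N^3$ and $10N^3$. All of them are distinct. If we list the terms of $f$ and $h$ together in increasing order of these exponents, then consecutive exponent vectors increase by at least $(\delta+1)\mathbf1-\delta\mathbf1=\mathbf1$. Lemma~\ref{lem:place} gives a balanced equation $E_p$ with
\[
 S_{E_p}=fS_C-hS_{C'}.
\]
Its sides have length at most $10n(\delta+1)N^3+n\delta+2\leq12n(\delta+1)N^3$. By \eqref{eq:comm},
\[
 S_{E_p}\cdot(0,1,g,0,\dots,0)=(Y_1-1)(fg-h)=(Y_1-1)T^Mp.
\]
The factor $(Y_1-1)T^M$ is nonzero at every $L\in\Ni^n$, which proves the claim.
\end{proof}

It is essential that $g$ does not depend on $p$. The same witnesses can then be used for all equations of a system.

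\begin{corollary}\label{cor:unbounded}
There are arbitrarily large formally independent systems of balanced equations in three unknowns.
\end{corollary}

\begin{proof}
For $1\leq j\leq m$, let
\[
 p_j=\prod_{1\leq i\leq m,\ i\ne j}(Y_3-Y_1^i).
\]
Then $p_j$ vanishes at the length type $(1,1,i)$, where $1\le i\le m$, if and only if $i\ne j$. Apply Theorem~\ref{thm:universal} with $N$ and $\delta$ large enough for all $p_j$.
\end{proof}

Thus Theorem~\ref{thm:two} has no analogue for formal chains with three unrestricted unknowns. Next we show that for formal solutions, the exponent in Theorem~\ref{thm:poly} is optimal up to a constant factor. The proof combines Behrend's sphere construction \cite{Be} with the pigeonhole argument familiar from the Prouhet--Tarry--Escott problem.

\begin{theorem}
For every $n\geq4$ there is a constant $c>0$ such that, for all large $\ell$, there is a formally independent system of at least $c\,\ell^{(n-3)/48}$ equations with sides of length at most $\ell$.
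\end{theorem}

\begin{proof}
Let $q\geq2$, $B=nq^2\geq16$ and $D=B^3$. There are $2^{D^2}$ polynomials in $W$ and $X$ with coefficients in $\{0,1\}$ and degree less than $D$ in each variable. For $0\leq t<B$, the substitution $W=X^t$ gives a polynomial of degree less than $BD$ with coefficients in $\{0,\dots,D\}$. These $B$ substitutions together have at most $(D+1)^{B^2D}$ outcomes. This is less than $2^{D^2}$, because $\log_2(B^3+1)<B$.

Subtracting two polynomials with the same outcome gives a nonzero polynomial $\pi(W,X)$, with coefficients in $\{0,1,-1\}$, such that $\pi(X^t,X)=0$ for $0\leq t<B$. Let $t_0$ be the least nonnegative integer with $\pi(X^{t_0},X)\ne0$. The degree in $W$ shows that $B\leq t_0<D$.

For some $R\leq B$, the set $A$ of vectors $a\in\{1,\dots,q\}^{n-1}$ with $a\cdot a=R$ has at least $q^{n-3}/n$ elements. For distinct $a,b\in A$ we have $0<a\cdot b<R$. Put
\[
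 L_a=(1,a_1,\dots,a_{n-1}),\qquad
 p_a=\pi\bigl(Y_1^{t_0-R}Y_2^{a_1}\cdots Y_n^{a_{n-1}},\,Y_1\bigr).
\]
Then $p_a(L_b)=\pi(X^{t_0-R+a\cdot b},X)$, which is zero if and only if $a\ne b$.

Theorem~\ref{thm:universal} applies with $N=\delta+1=D^2$. It gives a formally independent system of $|A|$ equations with sides of length at most $12nD^8=12n^{25}q^{48}$. Choose the largest $q$ for which this is at most $\ell$.
\end{proof}

The formal analogue of Honkala's conjecture is also false.

\begin{theorem}
There is an infinite sequence of pairs of balanced equations in three unknowns whose sets of formal solutions increase strictly.
\end{theorem}

\begin{proof}
Let $A_0=C$ and $B_0=C'$. For $j\geq1$, let
\[
 A_j=A_{j-1}\,x_3\,B_{j-1},\qquad B_j=A_{j-1}\,x_1^j\,B_{j-1}.
\]
If $\gamma$ is the Parikh vector of a side of $A_{j-1}$, then \eqref{eq:concat} gives
\[
 \begin{pmatrix}S_{A_j}\\S_{B_j}\end{pmatrix}
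 =\begin{pmatrix}1&Y^\gamma Y_3\\1&Y^\gamma Y_1^j\end{pmatrix}
 \begin{pmatrix}S_{A_{j-1}}\\S_{B_{j-1}}\end{pmatrix}.
\]
Hence every formal solution of one pair solves the next pair. The square matrix has determinant $Y^\gamma(Y_1^j-Y_3)$. The rows $S_C(L)$ and $S_{C'}(L)$ are independent for every positive $L$. At $L=(1,1,j)$, the rows of the pair $A_{j-1},B_{j-1}$ therefore have rank two, while those of $A_j,B_j$ have rank one. So the inclusion is strict.
\end{proof}

The witnesses in Corollary~\ref{cor:unbounded} resemble binary words. Their polynomials have coefficients 0 and 1, and the number of ones in each unknown is the same for all witnesses. They differ from words only in that $\deg g(L)$ exceeds $L_3$, so that different occurrences of $x_3$ overlap. Our last theorem shows how much this matters.

\begin{theorem}
If the witnesses of a chain $E_1,\dots,E_m$ map into $\{1,2\}^*$ and all have the same vector $\nu=(|h(x_1)|_2,\dots,|h(x_n)|_2)$, then $m\leq n+1$.
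\end{theorem}

\begin{proof}
For a word $w=1^{e_0}21^{e_1}2\cdots21^{e_t}$, put $G_w=\sum e_iX^i$. The pair $(|w|_2,G_w)$ determines $w$, and $G_{ww'}=G_w+X^{|w|_2}G_{w'}$. A witness $h$ therefore solves $E:u=v$ if and only if
\[
 \nu\cdot[u]=\nu\cdot[v]
 \qquad\text{and}\qquad
 S_E(\nu)\cdot(G_{h(x_1)},\dots,G_{h(x_n)})=0.
\]
The first condition does not depend on the witness. It holds for $E_1,\dots,E_{m-1}$, because $h_m$ solves these equations. Hence $S_{E_1}(\nu),\dots,S_{E_{m-1}}(\nu)$ are linearly independent in $\Q(X)^n$.
\end{proof}

A proof that independent systems in $n$ unknowns have bounded size, or a proof of Honkala's conjecture, must thus use a property of words that formal solutions lack. The natural candidate is the degree restriction $\deg P_{h(x)}<|h(x)|$.

\end{document}
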